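\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\I}{\mathbf I}
\newcommand{\M}{\mathbf M}
\newcommand{\asrk}{\operatorname{asrk}}
\newcommand{\Fill}{\operatorname{Fillvol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}

\title{Superlinear filling at the asymptotic rank\\via a four-point inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a simpler proof of Stadler's theorem that, for each $\nu\ge2$,
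the filling function for integral $\nu$-cycles can grow at least like
$v\log v$ in a locally compact, geodesically complete CAT(0) space of
dimension $\nu+1$ and asymptotic rank $\nu$. The analysis of asymptotic
cones is replaced by one inequality for quadrilaterals, and the
arithmetic systole estimate by a count of integer matrices.
\end{abstract}

\noindent{\bf 1. Introduction}
\medskip

\noindent According to a conjecture of Gromov \cite[\S6.B$_2$]{Gromov},
cycles in a locally compact cocompact CAT(0) space $X$ can be filled with
linear control on the mass once their dimension reaches the asymptotic
rank of $X$. In terms of the mass $\M$ and the filling volume $\Fill_X$,
this asks for linear growth of
\[
 \mathrm{FV}_{k+1}^X(v)=\sup\{\Fill_X(T):T\in\I_k(X),\
 \partial T=0,\ \M(T)\le v\}
\]
for $k\ge\max\{\asrk X,1\}$. Without any group action, Wenger
\cite[Theorem~1.2]{Wenger} showed that this function is $o(v^{1+1/k})$.

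Exponents arbitrarily close to $1$ were reached in asymptotic rank two by
Dru\c{t}u--Lang--Papasoglu--Stadler \cite{DLPS} for surfaces of fixed
genus, and by Lang--Stadler--Urech \cite{LSU} for general cycles in
spaces of finite asymptotic Nagata dimension. For such spaces
Peteranderl \cite[Theorem~1.2]{Peteranderl} obtained linear growth,
whatever the rank. Stadler then discovered that linear growth can fail
in general. We reprove his result \cite[Theorem~1]{Stadler}.

\begin{theorem}[Stadler]\label{thm:main}
Let $\nu\ge2$ be an integer. There is a locally compact, geodesically
complete CAT(0) space $X$ of dimension $\nu+1$ and asymptotic rank $\nu$
with the following properties. It carries integral $\nu$-cycles $T_n$,
$n\ge1$, with compact support and
\[
 \frac{\Fill_X(T_n)}{\M(T_n)}=\frac{n}{\nu+1},
\]
and there is $c>0$ such that $\mathrm{FV}_{\nu+1}^X(v)\ge cv\log v$
whenever $v$ is large enough.
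\end{theorem}

The design of the example is Stadler's: truncated cones over hyperbolic
surfaces of large systole are continued by funnels and attached to a
line. So is the use of uniqueness of fillings. The main work in
\cite{Stadler} is the upper bound on the rank. There a hypothetical flat
ball in an asymptotic cone is first excluded from the funnels. It is then
moved, by a homothety and a diagonal sequence of rescalings, into a
second asymptotic cone, which is shown to split. We prove instead that
the fibers of a single Lipschitz map $X\to\R^{\nu-1}$ contain nothing
close to a large square (Lemma~\ref{lem:square}). Rademacher's theorem
then bounds the rank, and no limit space has to be identified.

The construction also needs less. Higher ranks come from a factor
$\R^{\nu-2}$. A smooth warping function makes the Alexander--Bishop
theorem on singular warped products unnecessary. Finally, since we use
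multiples of the cycles $T_n$, a crude upper bound on the area of the
surfaces suffices, where \cite{Stadler} uses two-sided bounds from the
arithmetic towers of Katz--Schaps--Vishne \cite{KSV}.
\medskip

\noindent{\bf 2. Construction}\par\nopagebreak
\medskip

\noindent Currents are those of Ambrosio--Kirchheim \cite{AK}. In
particular, the elements of the group $\I_k(X)$ of integral $k$-currents
have finite mass. The filling volume $\Fill_X(T)$ is the infimum of
$\M(V)$ over all $V\in\I_{k+1}(X)$ with $\partial V=T$.
The asymptotic rank of a CAT(0) space $X$ is the supremum of all $k$ for
which there are numbers $\lambda_j\downarrow0$ and maps $\phi_j$ from the
Euclidean unit ball $B^k$ to $X$ such that
\begin{equation}\label{eq:rank}
 \lambda_j\,d(\phi_j(p),\phi_j(q))\longrightarrow|p-q|
 \qquad\text{uniformly in }p,q\in B^k;
\end{equation}
see \cite[Proposition~3.1]{Wenger} and \cite[\S7]{DLPS}.

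We start with the surfaces. Reduction modulo an integer is a classical
way to remove short loops; see Margulis \cite{Margulis} for graphs, and
Buser--Sarnak \cite{BS} and Gromov \cite[3.C.6]{GromovSys} for manifolds.
The Tits representation was used to study systoles by Irmer--Mathieu
\cite{IM}.

\begin{lemma}\label{lem:surfaces}
There are closed connected oriented hyperbolic surfaces $(\Sigma_n,g_n)$,
$n\ge1$, with $\sys(\Sigma_n)>4\pi n$ and $\area(\Sigma_n)\le e^{O(n)}$.
\end{lemma}
\begin{proof}
The reflections in the sides of a right-angled pentagon $P\subset\Hyp^2$
generate a discrete Coxeter group $\Gamma$ with fundamental domain $P$.
Its Tits representation is faithful and realizes $\Gamma$ inside
$\mathrm{GL}_5(\Z)$, each generator having determinant $-1$
\cite[\S\S6.4 and 6.12]{Davis}. Word length grows at most linearly with
displacement \cite[I.8.19]{BH}, and matrix entries grow at most
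exponentially with word length. So there is an integer $N\ge3$ such that,
if $g\in\Gamma$ moves a point of $P$ by at most $4\pi n$, then all
entries of $g-1$ have absolute value less than $N^n$.

Let $\Gamma_n$ be the kernel of $\Gamma\to\mathrm{GL}_5(\Z/N^n\Z)$. Every
nontrivial element of $\Gamma_n$ moves every point of $P$ by more than
$4\pi n$. Since $\Gamma_n$ is normal, the same holds for every point of
$\Hyp^2$. Elements of $\Gamma_n$ have determinant $1$, hence even word
length, so they preserve orientation. The index of $\Gamma_n$ is at most
$N^{25n}$, and we take $\Sigma_n=\Hyp^2/\Gamma_n$.
\end{proof}

Round off the corner of $\max\{1,4^{t-1}\}$ to obtain a smooth convex
function $\psi$ with $\psi(t)=1$ for $t\le0$ and $\psi(t)=4^{t-1}$ for
$t\ge2$. The function $f_n(r)=\frac rn\,\psi(r-n)$ is increasing and
convex on $[0,\infty)$, and
\begin{equation}\label{eq:f}
 f_n(r)\le64\quad\text{for }r\le n+3,\qquad
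 f_n(r-1)\le\tfrac14f_n(r)\quad\text{for }r\ge n+3.
\end{equation}
Let $Y_n$ be the completion of $(0,\infty)\times\Sigma_n$ in the metric
$dr^2+f_n(r)^2g_n$. It has one additional point, the vertex $o_n$.
Replacing $f_n(r)$ by $r/n$ gives the Euclidean cone $E_n$ over
$Z_n=(\Sigma_n,n^{-2}g_n)$. The identity $Y_n\to E_n$ is $1$-Lipschitz,
and it is isometric on the core $K_n=\{r\le n\}$.

The surface $Z_n$ is negatively curved with systole greater than $2\pi$.
So $Z_n$ is CAT(1) and $E_n$ is CAT(0) \cite[II.4.16 and II.3.14]{BH}.
Away from $o_n$, the sectional curvatures of $Y_n$ lie between the
nonpositive numbers $-f_n''/f_n$ and $-(1+f_n'^{\,2})/f_n^2$
\cite[\S7]{BO}. Thus $Y_n$ is complete, contractible and locally CAT(0),
hence CAT(0) by the Cartan--Hadamard theorem \cite[II.4.1]{BH}.

Form $W$ from a line $L=\R$ and the spaces $Y_n$ by identifying $o_n$
with $n\in L$, and put
\[
 X=W\times\R^{\nu-2}.
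\]
The space $W$ is proper, and it is CAT(0) because gluing at points
preserves this property \cite[II.11.1]{BH}. A geodesic ending at a vertex
can be continued along $L$, and near every other point $W$ is a
Riemannian manifold of dimension $1$ or $3$. Hence $X$ is a locally
compact, geodesically complete CAT(0) space of dimension $\nu+1$.

Every cycle $S\in\I_{\nu+1}(X)$ is zero. Indeed, $S$ has no mass on the
$(\nu-1)$-dimensional set $L\times\R^{\nu-2}$. Each component of the
complement is an oriented Riemannian $(\nu+1)$-manifold of infinite
volume. On it $S$ has constant multiplicity, by the constancy theorem
\cite[4.1.7]{Federer} applied in charts, and this constant is $0$ since
$\M(S)<\infty$. Consequently
\begin{equation}\label{eq:unique}
 \Fill_X(\partial A)=\M(A)\qquad\text{for all }A\in\I_{\nu+1}(X).
\end{equation}

Let $A_n$ be the current of integration over $K_n\times[-n,n]^{\nu-2}$,
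and let $T_n=\partial A_n$. The core has boundary area $\area(\Sigma_n)$
and volume $\frac n3\area(\Sigma_n)$. Ratios of boundary measure to
volume add under products, so
\[
 \frac{\M(T_n)}{\Fill_X(T_n)}=\frac{\M(T_n)}{\M(A_n)}
 =\frac3n+\frac{\nu-2}{n}=\frac{\nu+1}{n}.
\]
By Lemma~\ref{lem:surfaces}, there is $b>0$ with $\M(T_n)\le e^{bn}$ for
all $n$. Given $v\ge e^b$, put $n=\lfloor b^{-1}\log v\rfloor$ and
$m=\lfloor v/\M(T_n)\rfloor$. Then $m,n\ge1$ and $v/2\le\M(mT_n)\le v$.
Applying \eqref{eq:unique} to $mA_n$ gives
\[
 \mathrm{FV}_{\nu+1}^X(v)\ge\frac{n}{\nu+1}\,\M(mT_n)
 \ge\frac{v\log v}{4b(\nu+1)}.
\]

Only the rank is left to compute. A \emph{quadrilateral} is a cyclically
ordered quadruple of points $x_1,\dots,x_4$. We denote its longest side
and its shorter diagonal by
\[
 a=\max_i d(x_i,x_{i+1}),\qquad D=\min\{d(x_1,x_3),d(x_2,x_4)\}.
\]
A Euclidean square has $D=\sqrt2\,a$. In a $\delta$-hyperbolic space,
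Gromov's four-point condition \cite[III.H.1.20--22]{BH} bounds the sum of
the diagonals by the larger sum of two opposite sides plus $2\delta$.
Thus $D\le a$ in $\R$, and $D\le a+\delta$ in $\Hyp^2$ for a universal
constant $\delta$. Consider the $1$-Lipschitz map
\[
 h\colon X=W\times\R^{\nu-2}\to\R^{\nu-1},\qquad h(w,z)=(d(w,L),z).
\]

\begin{lemma}\label{lem:square}
Every quadrilateral in a fiber of $h$ satisfies $D\le\frac54a+C$, where
$C=64\delta+2$.
\end{lemma}
\begin{proof}
We may regard the $x_i$ as points of $W$ at a common distance $r$ from
$L$. Let $p_i\in L$ be their foot points. Then
$d(x_i,x_j)\le2r+|p_i-p_j|$, with equality if $p_i\ne p_j$.
If $a\ge2r$, the quadrilateral of foot points has sides at most $a-2r$.
So does one of its diagonals, and hence $D\le a$.

Suppose that $a<2r$. Then the four points lie in one $Y_n$, say
$x_i=(r,u_i)$. Number them so that $\ell=d(u_1,u_2)$ is the longest side
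of $u_1,\dots,u_4$ in $\Sigma_n$. We have $\ell<\pi n$, for otherwise
$x_1$ and $x_2$ would have distance $2r$ already in $E_n$. The closed
polygon $u_1u_2u_3u_4$ is therefore shorter than the systole and lifts to
a closed polygon in $\Hyp^2$. Hyperbolicity and the triangle inequality
give an index $j$ with
\begin{equation}\label{eq:diagonal}
 d(u_j,u_{j+2})\le\ell+\min\{\delta,\ell\}.
\end{equation}

The \emph{horizontal length} of a curve in $Y_n\setminus\{o_n\}$ will
mean the length of its projection to $\Sigma_n$. The geodesic $\gamma$
from $x_1$ to $x_2$ avoids $o_n$ and has horizontal length at least
$\ell$. If $s$ is the minimum of the radius on $\gamma$, it follows that
$f_n(s)\ell\le a$. At a point of radius $s$ we insert a detour into
$\gamma$, whose length we estimate by \eqref{eq:f}.
\begin{itemize}
\item If $s\le n+3$, run out and back at radius $s$, with total
horizontal length $\delta$. This adds length $f_n(s)\delta\le64\delta$.
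\item If $s>n+3$, descend to radius $s-1$, run out and back there with
total horizontal length $\ell$, and ascend again. This adds length
$2+f_n(s-1)\ell\le2+a/4$.
\end{itemize}
The new curve begins and ends at radius $r$ and has length at most
$\frac54a+C$. By \eqref{eq:diagonal}, its horizontal length is at least
$d(u_j,u_{j+2})$. Keep its radial coordinate, and replace its projection
by a shortest path from $u_j$ to $u_{j+2}$, traversed at the same speed
until it arrives and constant afterwards. The result joins $x_j$ to
$x_{j+2}$ and is no longer.
\end{proof}

\begin{proposition}\label{prop:rank}
We have $\asrk X=\nu$.
\end{proposition}
\begin{proof}
The cone over a segment of length $\pi$ in $Z_n$ meets $K_n$ in a flat
half-disc of radius $n$. So $X$ contains Euclidean $\nu$-balls of every
radius, and $\asrk X\ge\nu$.

Take any quadrilateral in $X$ and put
$\varepsilon=\diam\{h(x_1),\dots,h(x_4)\}$. Choose a vertex for which
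the first coordinate of $h$ is smallest. By sliding towards $L$ and
translating in $\R^{\nu-2}$, we can move the other vertices into its
fiber, each by a distance of at most $\varepsilon$. Distances change by
at most $2\varepsilon$, so Lemma~\ref{lem:square} gives
\begin{equation}\label{eq:stable}
 D\le\tfrac54a+5\varepsilon+C.
\end{equation}

Suppose now that \eqref{eq:rank} holds with $k=\nu+1$. The limit along a
nonprincipal ultrafilter $\omega$,
\[
 F(p)=\lim_\omega\lambda_j\bigl(h(\phi_j(p))-h(\phi_j(0))\bigr),
\]
defines a $1$-Lipschitz map $F\colon B^{\nu+1}\to\R^{\nu-1}$. By
Rademacher's theorem, $F$ is differentiable at some interior point $p$.
The kernel of its differential contains two orthonormal vectors $e,e'$.
For small $t>0$, the square with vertices $p\pm te$, $p\pm te'$ has sides
$\sqrt2\,t$ and diagonals $2t$, and $F$ maps these vertices to a set of
diameter $o(t)$. Apply \eqref{eq:stable} to their images under $\phi_j$,
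multiply by $\lambda_j$, and pass to the limit along $\omega$. We obtain
\[
 2t\le\tfrac54\sqrt2\,t+o(t)\qquad(t\to0),
\]
which is false because $5\sqrt2<8$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. As with the example
in \cite{Stadler}, Peteranderl's theorem forces the asymptotic Nagata
dimension of $X$ to be infinite.

\end{document}
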